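\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lnk}{\vec{L}(n,\bk)}
\newcommand{\reach}{\rightsquigarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of Game Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A game is \emph{connected} if it has a pure Nash equilibrium and best-response paths lead from each non-equilibrium profile to each pure equilibrium. Johnston, Savery, Scott and Tarbush proved that all but an exponentially small fraction of the generic $n$-player games with a pure equilibrium are connected, provided that no player has more than $\delta\sqrt{n/\log n}$ actions. We give a short, self-contained proof of this theorem and of the random-graph theorem behind it. The proof consists of a recursion on the number of players, a routing argument, and three union bounds. It also allows up to $\delta n/\log n$ actions per player.
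\end{abstract}

\section{Introduction}

When can players who know only their own preferences be expected to find a pure Nash equilibrium? \citet{HM06} showed that no uncoupled, stationary dynamic with one period of recall finds one in every game where one exists. \citet*{JSST23} showed that, with many players, the games responsible for this are rare. They proved that a typical generic game with a pure equilibrium is \emph{connected}: each equilibrium can be reached by best responses from each profile that is not an equilibrium. In such a game the best-response dynamic with inertia converges almost surely \citep{Young04}.

In this paper we give a simpler proof of their theorem. Like them, we study the best-response graph of a uniformly random game, which is a random directed graph on the grid of action profiles. The argument has three steps.

\begin{enumerate}[label=(\roman*)]
\item \emph{One given vertex is likely to reach another.} For two neighbouring vertices, each additional player multiplies the odds of a path by at least $1+1/(2K)$, where $K$ is the largest number of actions.

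\item \emph{One given set of about $n/4$ vertices is overwhelmingly likely to reach another.} Cutting the grid into rows and columns gives about $n/4$ independent routes between the sets, and (i) applies to each leg of each route. The resulting bound survives a union bound over all pairs of connected sets of this size.

\item \emph{Small traps are unlikely.} A first moment calculation shows that each non-equilibrium profile reaches more than $n/4$ vertices. An equilibrium is automatically reached from more than $n/4$ vertices, so (ii) joins the two.
\end{enumerate}

Step (iii) is essentially taken from \citet{JSST23}. Steps (i) and (ii) replace the rest of their proof, including its main part, the construction of a giant strongly connected component.

\paragraph{Roadmap.} Section~\ref{sec:games} contains the definitions. Section~\ref{sec:main} states the result and compares the proof with earlier work, and Section~\ref{sec:disc} concludes. The complete proof is in Appendices~\ref{app:grids}--\ref{app:union}.

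\section{Games and game connectivity}\label{sec:games}

We write $[n]=\{1,\dots,n\}$, and logarithms are natural. Fix $n\ge2$ and $\bk=(k_1,\dots,k_n)\in\{2,3,\dots\}^n$. The set of \emph{action profiles} is $V=\prod_{i=1}^n[k_i]$. A \emph{line in coordinate $i$} is a set of $k_i$ profiles obtained by fixing all coordinates except the $i$th.

A \emph{game} gives each player $i\in[n]$ a total preorder on $V$. It is \emph{generic} if no player $i$ is indifferent between two distinct profiles on a line in coordinate $i$. Let $\cG(n,\bk)$ be the finite set of generic games. In such a game each line in coordinate $i$ has a unique \emph{winner}, the profile on it that player $i$ likes best.

The \emph{best-response graph} has vertex set $V$ and, in each line, an edge from every other vertex to the winner. A \emph{pure Nash equilibrium} is a profile that wins all $n$ of its lines, or equivalently a \emph{sink} of this graph. We say that $u$ \emph{reaches} $v$, and write $u\reach v$, if there is a directed path from $u$ to $v$. Paths of length zero are allowed.

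\begin{definition}
A game is \emph{connected} if its best-response graph has a sink, and $x\reach y$ whenever $x$ is a non-sink and $y$ is a sink.
\end{definition}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:game}
There are constants $c,\delta>0$ with the following property. If $n\ge2$ and $\bk\in\{2,3,\dots\}^n$ satisfy $\max_i k_i\le\delta n/\log n$, then
\[
\frac{|\{g\in\cG(n,\bk): g\text{ is connected}\}|}{|\{g\in\cG(n,\bk): g\text{ has a pure Nash equilibrium}\}|}\ge1-e^{-cn}.
\]
\end{theorem}

Theorem~1 of \citet{JSST23} has the same conclusion under the stronger hypothesis $\max_i k_i\le\delta\sqrt{n/\log n}$. They deduce it from a dichotomy for random directed grids, their Theorem~3. We prove that result too, in the wider range, as Theorem~\ref{thm:grid} in Appendix~\ref{app:grids}.

\subsection{Relationship to earlier work}

The proof of \citet{JSST23} has three stages. The first excludes small closed sets, following \citet*{BGS93}. The second, modelled on \citet*{MSW21}, calls a vertex good if it has many incoming and many outgoing edges. It shows that every vertex has a good neighbour, and it joins nearby good vertices using a family of paths with up to thirteen edges. The third shows that a vertex which reaches, or is reached from, many vertices has access to a good one.

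We keep the first stage, with the same first moment idea and a cruder count. The second and third stages, their Appendices~D and~E, are replaced by Lemmas~\ref{lem:points} and~\ref{lem:sets} below and one union bound. No classification of vertices and no concentration inequality is needed.

Some of our ingredients are old. The detour in Lemma~\ref{lem:points} (step sideways, cross over, step back) is a standard device on the hypercube, and it is the building block of the paths of \citet{JSST23}. The difference is that we make the crossing recursively instead of by a single edge, which is also what widens the range. The routes in Lemma~\ref{lem:sets} follow the three-stage pattern of the switching networks of \citet{Clos53}, and Lemma~\ref{lem:bondy} is a form of a theorem of \citet{Bondy72}.

For two-action games, \citet*{ACSZ21} had earlier determined which equilibria are accessible from a given profile, using percolation. \citet{JSST26} treat games with many actions by joining cycles in two-player subgames. They show that, when all players have $k$ actions, the fraction in Theorem~\ref{thm:game} tends to $1$ as $n\to\infty$ uniformly in $k$. That result has no exponential rate, and its proof uses the theorem of \citet{JSST23}.

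\subsection{Proof approach and intuition}

The grid has at most $n^n$ vertices, and it has only $n^{O(n)}$ connected subsets of size $M=\lfloor n/4\rfloor$. A union bound over pairs of such sets therefore needs a failure probability of $n^{-Cn}$, for a large constant $C$. With $M$ independent routes between two sets, it is enough for each route to fail with probability at most a large negative power of $n$. The recursion gives roughly $e^{-n/(9K)}$, which is that small when $K\le\delta n/\log n$.

Independence comes from choosing the rows and columns to suit the two sets. Any $2M$ vertices can be told apart by half of the coordinates, so we can arrange that they all lie in different rows.

\section{Discussion}\label{sec:disc}

By the result of \citet{Young04} quoted above, the best-response dynamic with inertia converges almost surely to a pure equilibrium in all but an $e^{-cn}$ fraction of the generic games that have one, throughout the range of Theorem~\ref{thm:game}.

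Our argument stops at $K$ of order $n/\log n$. If every player has $K$ actions, a given vertex has no incoming edge with probability $(1-1/K)^n$. This is $n^{-o(1)}$ when $K$ is much larger than $n/\log n$, so no bound between two arbitrary vertices can then be strong enough for our union bound. We do not address whether the exponential rate persists beyond this range.

\appendix

\section{Connectivity of directed grids}\label{app:grids}

Let $\Lnk$ be the random directed graph on $V$ in which the lines choose their winners uniformly and independently, and each line has an edge from every other vertex to its winner.

This is the law of the best-response graph of a uniformly random game in $\cG(n,\bk)$. Indeed, the players' preorders are independent, and the law of player $i$'s preorder is unchanged if we permute the profiles separately within each line in coordinate $i$.

Throughout, $K=\max_i k_i$, so that $2^n\le|V|\le K^n$.

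\begin{theorem}\label{thm:grid}
For each $\eps>0$ there are $c,\delta>0$ with the following property. Let $n\ge2$ and $\bk\in\{2,3,\dots\}^n$ satisfy $K\le\delta n/\log n$, and put
\[
N=(1+\eps)\,\frac{\log K}{\log K-\log(K-1)}.
\]
Then, with probability at least $1-|V|^{-c}$, each vertex of $\Lnk$ that is reached from more than $N$ vertices is reached from every non-sink.
\end{theorem}

Since $\log K-\log(K-1)\ge1/K$, we have $N\le(1+\eps)K\log K$, which is the threshold in Theorem~3 of \citet{JSST23}. Their theorem therefore follows from this one.

The hypothesis $2\le K\le\delta n/\log n$ forces $n>1/\delta$. By decreasing $\delta$, we may always assume that $n$ is large and that $K\le n$.

\begin{proof}[Proof of Theorem~\ref{thm:game} from Theorem~\ref{thm:grid}]
Apply Theorem~\ref{thm:grid} with $\eps=1$, taking $\delta\le1/2$. Then $N\le2K\log K\le n$. A sink wins all $n$ of its lines, so it is reached from more than $n$ vertices. Hence the probability that some non-sink fails to reach some sink is at most $|V|^{-c}\le2^{-cn}$.

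Let $Z$ be the number of sinks. Each vertex is a sink with probability $1/|V|$, so $\E Z=1$. Two vertices on a common line cannot both be sinks, and any other two are sinks independently. Thus $\E Z^2\le2$, and Cauchy--Schwarz gives $\Prb(Z\ge1)\ge(\E Z)^2/\E Z^2\ge1/2$. The fraction in Theorem~\ref{thm:game} is therefore at least $1-2\cdot2^{-cn}$, which is at least $1-e^{-cn/2}$ for large $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:grid}: preliminaries}\label{app:prelim}

Two vertices are \emph{neighbours} if they differ in exactly one coordinate. A \emph{cluster} is a subset of $V$ that is connected under this relation; this notion does not involve the random edges.

A cluster of size $m$ can be listed so that each vertex after the first is a neighbour of an earlier one. Each such vertex is specified by the earlier vertex, a coordinate and a new value. So, for $m,K\le n$, the number of clusters of size $m$ is at most
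\begin{equation}\label{eq:count}
|V|\,(mnK)^{m-1}\le|V|\,n^{3m}.
\end{equation}

A set $D\subseteq[n]$ of coordinates \emph{separates} $S\subseteq V$ if the vertices of $S$ have distinct restrictions to $D$.

\begin{lemma}\label{lem:bondy}
Any set of $m\ge1$ vertices is separated by some set of at most $m-1$ coordinates.
\end{lemma}

\begin{proof}
Start with $D=\emptyset$. While two of the vertices agree on $D$, add a coordinate in which they differ. The number of distinct restrictions starts at $1$, grows at each step, and never exceeds $m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:grid}: joining vertices and sets}\label{app:join}

We begin with two fixed vertices. The lemma will be applied to subgrids, so we state it in any dimension.

\begin{lemma}\label{lem:points}
Let $d\ge1$ and $2\le k_1,\dots,k_d\le K$. For any two vertices $u,v$ of $\vec L(d,(k_1,\dots,k_d))$,
\[
\Prb(u\not\reach v)\le dK\,e^{-(d-1)/(3K)}.
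\]
\end{lemma}

\begin{proof}
We can get from $u$ to $v$ in at most $d$ steps between neighbours. By a union bound, it suffices to prove the bound without the factor $d$ when $u$ and $v$ are neighbours. After reordering, they differ in the first coordinate.

For $1\le j\le d$, let $f_j$ be the probability that $u\not\reach v$ in $\vec L(j,(k_1,\dots,k_j))$, for a pair $u,v$ differing in the first coordinate only. By symmetry it does not depend on the pair. We have $f_1=1-1/k_1$, and $f_j>0$ because $u$ may be a sink.

For $j\ge2$, the $j$th coordinate divides the grid into $k_j$ layers. These induce independent copies of the $(j-1)$-dimensional graph, and they are independent of the lines in coordinate $j$. Reveal the winners of the two lines in coordinate $j$ through $u$ and $v$. With probability
\[
\Big(1-\frac1{k_j}\Big)\frac1{k_j}\ge\alpha:=\frac1{2K},
\]
the vertex $u$ loses its line and $v$ wins its line. In that case let $u'$ be the winner of $u$'s line, and let $v'$ be the vertex of $v$'s line in the same layer as $u'$. Then $u\to u'$ and $v'\to v$ are edges, and $u',v'$ differ in the first coordinate only.

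So we always have the chance that $u\reach v$ within their own layer, and with probability at least $\alpha$ we have a second, independent chance, that $u'\reach v'$ within another layer. Each fails with probability $f_{j-1}$. Hence
\[
f_j\le(1-\alpha)f_{j-1}+\alpha f_{j-1}^2=f_{j-1}\big(1-\alpha(1-f_{j-1})\big).
\]
Taking reciprocals and using $1/(1-t)\ge1+t$ for $0\le t<1$, we get
\[
\frac1{f_j}-1\ge(1+\alpha)\Big(\frac1{f_{j-1}}-1\Big).
\]
As $1/f_1-1\ge1/K$, it follows that $f_d\le K(1+\alpha)^{-(d-1)}$. Finally, $\log(1+\alpha)\ge\alpha/(1+\alpha)\ge1/(3K)$.
\end{proof}

We now pass from vertices to sets. From here on, $M=\lfloor n/4\rfloor$.

\begin{lemma}\label{lem:sets}
Let $n\ge9$ and $p=nKe^{-n/(9K)}$. For any two sets $S,T\subseteq V$ of size $M$, the probability that no vertex of $S$ reaches a vertex of $T$ in $\Lnk$ is at most $(3p)^M$.
\end{lemma}

\begin{proof}
We may assume that $S$ and $T$ are disjoint. By Lemma~\ref{lem:bondy}, some set $D$ of coordinates with $|D|\le 2M-1$ separates $S\cup T$. Enlarge it so that $|D|=\lfloor n/2\rfloor$. Write $V=U\times W$, where $U$ consists of the coordinates in $D$ and $W$ of the others. Call the sets $\{a\}\times W$ \emph{rows} and the sets $U\times\{w\}$ \emph{columns}.

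Each line lies in exactly one row or column, so the graphs induced on all the rows and columns are mutually independent. Each is a random grid of dimension $d$, where $n/3\le d-1<n$. By Lemma~\ref{lem:points}, a given vertex of a row or column fails to reach another given vertex within it with probability at most $p$.

List the vertices of $S$ as $(a_t,b_t)$ and those of $T$ as $(a'_t,b'_t)$, for $t\in[M]$. The $2M$ elements $a_t,a'_t$ are distinct, by the choice of $D$. Since $|W|\ge2^{n/2}\ge M$, we can choose distinct $w_1,\dots,w_M\in W$. For each $t$, consider the route
\[
(a_t,b_t)\ \reach\ (a_t,w_t)\ \reach\ (a'_t,w_t)\ \reach\ (a'_t,b'_t),
\]
with the first and last legs taken within rows and the middle leg within a column. Each route fails with probability at most $3p$. Different routes use different rows and different columns, so they fail independently.
\end{proof}

\section{Proof of Theorem~\ref{thm:grid}: three union bounds}\label{app:union}

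Call a set of vertices \emph{out-closed} if no edge of $\Lnk$ leaves it, and \emph{in-closed} if no edge enters it. We consider three bad events.
\begin{enumerate}[label=(\Alph*)]
\item There are clusters $S,T$ of size $M$ such that no vertex of $S$ reaches a vertex of $T$.
\item There is an out-closed cluster of size $m$ with $2\le m\le M$.
\item There is an in-closed cluster of size $m$ with $N<m\le M$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Suppose that none of these events occurs. Let $x$ be a non-sink, and let $y$ be reached from more than $N$ vertices. The vertices that $x$ reaches form an out-closed cluster of size at least $2$, and the vertices that reach $y$ form an in-closed cluster of size more than $N$. As (B) and (C) fail, both clusters have more than $M$ vertices, so they contain clusters $S$ and $T$ of size exactly $M$. As (A) fails, $s\reach t$ for some $s\in S$ and $t\in T$. Thus $x\reach s\reach t\reach y$.

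It remains to bound the probabilities of the three events. Put $\eta=\eps/(1+\eps)$, and take $\delta\le\min\{1/250,\eta/20\}$ small enough that $n$ is large in terms of $\eps$. The hypothesis on $K$ says that
\begin{equation}\label{eq:hyp}
e^{-n/K}\le n^{-1/\delta}.
\end{equation}

\medskip\noindent\emph{Event \textup{(A)}.} By \eqref{eq:hyp}, we have $3p\le n^3\cdot n^{-27}=n^{-24}$ in Lemma~\ref{lem:sets}. Also $|V|\le n^n\le n^{6M}$. So \eqref{eq:count} and Lemma~\ref{lem:sets} give
\[
\Prb(\mathrm A)\le\big(|V|\,n^{3M}\big)^2n^{-24M}=|V|^2n^{-18M}\le|V|^{-1}.
\]

\medskip\noindent\emph{Event \textup{(B)}.} Fix a cluster $S$ of size $m$, where $2\le m\le M$. By Lemma~\ref{lem:bondy}, it is separated by a set $D$ of fewer than $m$ coordinates. For each $i\notin D$, the $m$ lines in coordinate $i$ through the vertices of $S$ are distinct, and each meets $S$ in just one vertex.

If $S$ is out-closed, then that vertex must win each of these lines. This has probability $Q^{-m}$, where $Q=\prod_{i\notin D}k_i$. Now $Q\ge|V|/n^m$ and $Q\ge2^{3n/4}$, while $m\ge3/2+m/4$. By \eqref{eq:count}, the expected number of out-closed clusters of size $m$ is at most
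\[
|V|\,n^{3m}\Big(\frac{n^m}{|V|}\Big)^{3/2}2^{-3nm/16}
=|V|^{-1/2}\big(n^{9/2}\,2^{-3n/16}\big)^m
\le\frac{|V|^{-1/2}}n .
\]
Summing over $m$ gives $\Prb(\mathrm B)\le|V|^{-1/2}$.

\medskip\noindent\emph{Event \textup{(C)}.} Let $N<m\le M$, and put $q=1-1/K$. If a cluster of size $m$ is in-closed, then its vertices must \emph{lose} all the lines just described. There are at least $m(n-m)$ of these, so the probability is at most $q^{m(n-m)}$.

The definition of $N$ says that $q^N=K^{-(1+\eps)}$, so $m>N$ implies $Kq^m\le q^{\eta m}$. By \eqref{eq:count}, the expected number of in-closed clusters of size $m$ is at most
\[
K^n n^{3m}q^{m(n-m)}=K^mn^{3m}\,(Kq^m)^{n-m}\le\big(n^4q^{3\eta n/4}\big)^m .
\]
Since $q\le e^{-1/K}$, \eqref{eq:hyp} gives $q^{\eta n/4}\le n^{-5}$. The last expression is therefore at most
\[
n^{-m}q^{\eta nm/2}\le\frac{q^{\eta nN/2}}n=\frac{K^{-\eps n/2}}n\le\frac{|V|^{-\eps/2}}n .
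\]
Summing over $m$ gives $\Prb(\mathrm C)\le|V|^{-\eps/2}$.

\medskip
As $|V|\ge2^n$ and $n$ is large, the three bounds add up to at most $|V|^{-c}$ with $c=\min\{1,\eps\}/4$.
\end{proof}

\begin{remark}
Suppose that all $k_i$ equal $K\in\{2,3\}$, and take $\eps=1/10$. Then $N<K$, while any vertex with an incoming edge is reached from at least $K$ vertices. So for large $n$, Theorem~\ref{thm:grid} shows that every non-sink reaches every non-source, with exponentially small failure probability. This recovers, for large $n$, the super-connectedness of two- and three-action games proved by \citet{JSST23}.
\end{remark}

\end{document}
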